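\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\pa}{\partial}
\newcommand{\bb}{\bar\beta}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\title{On Quantum T-duality in $\sigma$ models with boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T-duality of bosonic $\sigma$ models is studied on worldsheets with a boundary. For Abelian and non-Abelian duality with respect to a freely acting group, we show that the transformation admits local quantum corrections with which it intertwines the bulk and boundary beta functions to all orders. The brane is arbitrary and need not be invariant under the isometries. The argument rests on the locality of counterterms and the quantum action principle. At one loop we express the boundary Weyl anomaly coefficient through generalized fluxes. We show that it is intertwined, without compensating gauge transformations, by every unimodular Poisson-Lie duality with spectators. The formulae are tested on an $SU(2)$ model and on the double $sl(2,{\mathbb C})$.
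\end{abstract}

\begin{center}
key words: sigma models, duality, D-branes, quantum corrections
\end{center}

\section{Introduction}

T-duality relates $\sigma$ models with different target spaces, and on a worldsheet with boundary it also relates branes of different dimension. Classically the Abelian \cite{Bu}, non-Abelian \cite{OQ} and Poisson-Lie (PL) \cite{KS} versions are all canonical transformations \cite{can}. A basic quantum test is whether they commute with renormalization. If $w$ denotes the couplings, $\Gamma$ the duality transformation and $\bb$ the Weyl anomaly coefficients, the condition is
\be\label{HO}
\bb(\Gamma(w))=\Gamma'(w)\,\bb(w)\,.
\ee
Haagensen and Olsen \cite{HO} verified it at one loop for Abelian duality. Balog, Forg\'acs, Mohammedi, Palla and Schnittger \cite{BFMPS} derived it at the same order for Abelian and non-Abelian duality, assuming invariance of the bare partition function. They explained why no diffeomorphism or gauge transformation has to be added, and they also worked out a PL example.

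For closed worldsheets much more is known today. The one-loop problem is solved for general PL duality \cite{PL1,SV}. At two loops $\Gamma$ must be corrected, and the corrections are known \cite{HLT,two}. Abelian duality of the string equations holds to all orders \cite{Sen}, and the same was anticipated for non-Abelian duality in \cite{HLT}. The doubled description of the order $\alpha'^3$ is the subject of \cite{HW,HMP}.

Less is known about open worldsheets. The classical transformation of boundary conditions was found in \cite{openA,openN,openPL}. Dorn and Otto \cite{DO} compared the one-loop boundary beta functions for one Abelian isometry and invariant boundary couplings. We know of no general quantum result for non-Abelian or PL duality with a boundary, even at one loop.

We obtain two such results in section 2. The first is that (\ref{HO}) holds at one loop for the bulk and boundary couplings together, for all unimodular PL dualities with spectators. The second concerns Abelian and non-Abelian duality and holds to all orders: $\Gamma$ can be corrected locally so that it intertwines the bulk and boundary beta functions, up to diffeomorphisms and gauge transformations. Neither result assumes any symmetry of the brane. Sections 3 and 4 add branes to the two examples of \cite{BFMPS}.

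We borrow the description of branes by isotropic subspaces of $TM\oplus T^*M$ \cite{ASW}, and the classical description of duality by a topological defect which can be fused with a boundary \cite{def,DR}. The step to all orders consists in showing that the defect, and its end point on the boundary, can be kept topological in the quantum theory.

\section{General considerations}

We work on the half plane $z=t+iy$, $y\ge0$. All statements are local in the target space $M$, whose dimension is $n$. The action is
\be\label{S}
S=\frac1{2\pi\alpha'}\Big[\frac12\int_\Sigma g_{\mu\nu}\pa_aX^\mu\pa_aX^\nu\,dt\,dy+i\int_\Sigma b+i\int_{\pa\Sigma}a\Big]\,.
\ee
On a curved worldsheet we add $\frac1{4\pi}\int R\phi+\frac1{2\pi}\int_{\pa\Sigma}k\phi$, where $k$ is the geodesic curvature.

By a brane we mean a manifold $N$ with a map $f:N\to M$ and a one-form $a$. The boundary carries a field $Y(t)\in N$, and $X=f(Y)$ there. We do not require $f$ to be an embedding, but only that
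\be\label{nd}
\ker f_*\cap\ker da=0\,.
\ee
Directions along which $f$ is constant describe fields that live on the boundary alone. The couplings are $w=(g,b,f,a)$.

On $TM\oplus T^*M$ we use the pairing and bracket
\[
\langle u+p,u'+p'\rangle=p(u')+p'(u),\qquad
[u+p,u'+p']=[u,u']+{\cal L}_up'-\iota_{u'}dp\,.
\]
Let $\cE$ be the involution equal to $\pm1$ on the elements $u\pm g(u)-\iota_ub$. For a worldsheet vector $\tau$, with $\nu$ its rotation by $\pi/2$, put
\be\label{J}
J(\tau)=\pa_\tau X+i\,g(\pa_\nu X)-\iota_{\pa_\tau X}b\,.
\ee
The $\cE=+1$ part of the one-form $J$ is proportional to $d\bar z$, and the $\cE=-1$ part to $dz$. Writing $J(\pa_t)=f_*\dot Y+p$, the boundary condition says that $(\dot Y,p)$ belongs to
\be\label{L}
L=\{(v,p)\in TN\oplus f^*T^*M:\ f^*p=\iota_vda\}\,.
\ee
By (\ref{nd}), $L$ has dimension $n$, and $(v,p)\mapsto f_*v+p$ embeds it as a maximal isotropic subspace.

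On shell, a deformation of the brane changes the action by
\be\label{def}
\frac i{2\pi\alpha'}\int\big[p\cdot\delta f+\delta a(\dot Y)\big]dt\,.
\ee
A deformation is thus a linear form on $L$, and those which vanish on $L$ are reparametrizations of $N$. The boundary Weyl anomaly coefficient $\bb^\pa$ is such a linear form. We normalize it so that in the bulk $\bb^g_{\mu\nu}=\alpha'R_{\mu\nu}+\dots$

\subsection{The boundary Weyl anomaly at one loop}

Let $E_A=\rho_A+\eta_A$, with vector part $\rho_A$ and form part $\eta_A$, be a frame in which the pairing and $\cE$ are constant. Its fluxes are
\[
F_{ABC}=\langle[E_A,E_B],E_C\rangle\,,\qquad F_A={\rm div}\,\rho_A\,,
\]
where the divergence refers to the density $e^{-2\phi}\sqrt g$. We regard them as multilinear forms. Let $e_i=(v_i,p_i)$ be a basis of $L$ with $\langle e_i,\cE e_j\rangle=\delta_{ij}$, and let $e_i^A$ be its frame components, which are functions on $N$. We shall show that at one loop $\bb^\pa=-\alpha'\cH$, where
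\be\label{H}
\cH(e)=\sum_iv_i(e_i^A)\langle E_A,e\rangle+\frac12\sum_iF(e_i,\cE e_i,\cE e)-\frac12F(\cE e)\,,\qquad e\in L\,.
\ee

Since $L$ is isotropic, (\ref{H}) does not depend on the basis $e_i$. Nor does it depend on the frame. This is clear for constant rotations, so consider a rotation which commutes with $\cE$ and is the identity at the point in question. Call its derivative along $\rho_A$ there $\Omega_{ABC}$. Then $\Omega$ is antisymmetric in the last two arguments, and $\Omega(e,\cE e',e'')=\Omega(e,e',\cE e'')$. The flux $F_{ABC}$ changes by the cyclic sum of $\Omega_{ABC}$, and $F_B$ by $\Omega^A{}_{BA}$. Put
\[
P=\sum_i\Omega(e_i,e_i,e)\,,\qquad Q=\sum_i\Omega(\cE e_i,\cE e,e_i)\,.
\]
As $e_i$ and $\cE e_i$ are dual bases, the three terms of (\ref{H}) change by $-P$, $\frac12(P+Q)$ and $\frac12(P-Q)$. These cancel.

We may therefore evaluate (\ref{H}) at the origin of normal coordinates, in the gauge $b_{\nu\lambda}=\frac13H_{\mu\nu\lambda}X^\mu+\dots$, where $H=db$. There we can take $F_{ABC}=-H(\rho_A,\rho_B,\rho_C)$ and $F_A=-2\rho_A(\phi)$. Differentiating $f^*p_i=\iota_{v_i}da$ along $v_i$, and writing $u_i=f_*v_i$, we find
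\be\label{H0}
\cH(v,p)=\sum_i\Big[(\pa_{v_i}da)(v_i,v)+p\cdot\pa_{v_i}\pa_{v_i}f-p_i\cdot\pa_{v_i}\pa_vf-\tfrac12H(u_i,p_i,p)\Big]+p\cdot\nabla\phi\,.
\ee

To compare this with perturbation theory it suffices to find the divergence linear in the fields. The covariant bulk counterterms are at least quadratic and do not contribute to it. At one loop it comes from a single cubic vertex with two legs contracted.

The vectors $u_i^\pm=u_i\pm p_i$ form two orthonormal bases. The free boundary condition is $\bar\pa X=R\,\pa X$ with $R=\sum u_i^+\otimes u_i^-$. Hence $X=X_L(z)+RX_L(\bar z)$, with $\langle X_L(z)X_L(z')\rangle=-\frac{\alpha'}2\ln(z-z')$.

Impose $X=f(Y)$ by a multiplier $p=d\tilde Y/dt$ and set $\cY=(Y,\tilde Y)$. The boundary vertices then come from the one-form ${\cal A}=a+f^\mu d\tilde Y_\mu$. From $\dot\cY=2\sum e_i\,(u_i^-\cdot\pa X)$ we get
\[
\langle\cY(t)\otimes\cY(t')\rangle=-2\alpha'\sum_ie_i\otimes e_i\,\ln|t-t'|\,,
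\]
up to a term proportional to ${\rm sign}(t-t')$ which yields only power divergences. With a cutoff $\epsilon$, one contraction adds
\[
\alpha'\ln(1/\epsilon)\sum_i(\pa_{e_i}d{\cal A})(e_i,\dot\cY)
\]
to ${\cal A}(\dot\cY)$. The sum equals the first three terms of (\ref{H0}).

The only cubic bulk vertex is $-\frac1{3\pi\alpha'}\int H_{\mu\nu\lambda}X^\mu\bar\pa X^\nu\pa X^\lambda\,dt\,dy$. Only the image part of the propagator survives contraction with $H$. Put $H_\mu=H_{\mu\nu\lambda}R^{\nu\lambda}=-2\sum H(\pa_\mu,u_i,p_i)$. The three contractions of the integrand add up to
\[
\alpha'H_\mu\Big(\frac{X^\mu}{8y^2}+\frac{\pa_yX^\mu}{4y}\Big)\,.
\]
Expanding in $y$ gives the logarithmic divergence $-\frac1{8\pi}\ln(1/\epsilon)\int H_\mu\pa_yX^\mu dt$. Since $p=i\pa_yX$, comparison with (\ref{def}) gives $\alpha'\ln(1/\epsilon)$ times $\frac14H_\mu p^\mu$. This is the fourth term of (\ref{H0}).

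For a worldsheet metric $e^{2\sigma}\delta_{ab}$, the logarithm is shifted by $\sigma$. No term in $\dot\sigma$ remains after partial integration, because $\langle\cY\dot\cY\rangle=\frac12\frac d{dt}\langle\cY\cY\rangle$. Terms $\psi(Y)\pa_y\sigma$ are variations of a counterterm $k\psi$, and we remove them. Finally, the dilaton terms vary by $\frac1{2\pi}\int\nabla\sigma\cdot\nabla\phi$. Partial integration gives the usual bulk contribution and the boundary term $-\frac1{2\pi}\int\sigma\,\pa_y\phi\,dt$, which supplies the last term of (\ref{H0}).

This establishes $\bb^\pa=-\alpha'\cH$. For embedded branes the one-loop calculation goes back to \cite{bdy}. What we need is the form (\ref{H}), and its validity for all branes satisfying (\ref{nd}).

\subsection{Compatibility of duality with the boundary Weyl flow}

All the dualities we consider can be put in the following form. There is a submanifold $W\subset M\times\tilde M$ on which both projections $\pi,\tilde\pi$ are submersions. It carries a one-form $a_W$, the generating function of the canonical transformation. There are frames $E_A$, $\tilde E_A$ with the same constant pairing and $\cE$, and vector fields $V_A$ on $W$, such that
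\be\label{W}
\pi_*V_A=\rho_A,\quad\tilde\pi_*V_A=\tilde\rho_A,\quad\iota_{V_A}da_W=\tilde\eta_A-\eta_A,\quad\tilde F_{ABC}=F_{ABC}\,.
\ee
Pull-backs to $W$ are understood. Counting dimensions as for $L$, every solution $(V,\eta,\tilde\eta)$ of $\iota_Vda_W=\tilde\eta-\eta$ is a linear combination of the $2n$ solutions (\ref{W}).

For PL duality, let $D$ be the double and $K,\tilde K$ two subgroups with maximal isotropic Lie algebras. Then $M=B\times D/K$ and $\tilde M=B\times D/\tilde K$, with spectators $x^\alpha\in B$. On $D/K$ there are sections $T_I$ whose vector parts generate the left action, and whose pairings and brackets are those of the Lie algebra of $D$ \cite{Se,SV}. With $\pa_\alpha$ and $dx^\alpha$ they form a basis. A background is dualizable if the matrix of $\cE$ in this basis depends only on $x$, and its dual has the same matrix.

We take for $E_A$ and $\tilde E_A$ the same $x$-dependent combinations of the two bases, so the fluxes agree. We take $W=B\times D/(K\cap\tilde K)$, with the corresponding combinations of $\pa_\alpha$, $0$ and the generators $V_I$ as the $V_A$. The sections $V_I+\tilde\eta_I-\eta_I$ are isotropic and close under the bracket, and the $V_I$ span the tangent spaces of $D/(K\cap\tilde K)$. These sections therefore span the graph of a closed two-form, which is $da_W$. It does not depend on $\cE$.

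For duality with respect to a freely acting group $G$ preserving $g$ and $b$, the data are explicit. Let $\theta^a$ be the components of $U^{-1}dU$, $U\in G$, and $\hat\theta_a$ the dual vector fields. Then
\be\label{NAD}
M=B\times G,\quad\tilde M=B\times{\mathfrak g}^*,\quad W=B\times G\times{\mathfrak g}^*,\quad a_W=\chi_a\theta^a\,.
\ee
With $\chi_{ab}=\chi([\hat\theta_a,\hat\theta_b])$, the sections $\hat\theta_a$ and $\theta^a$ correspond to $\chi_{ab}\,\pa/\pa\chi_b-d\chi_a$ and $-\pa/\pa\chi_a$. Along the orbits this gives the familiar rule $\tilde g+\tilde b=(g_{ab}+b_{ab}+\chi_{ab})^{-1}$.

We define the dual of an arbitrary brane by
\be\label{hatN}
\hat N=\{(Y,\XX)\in N\times W:\ f(Y)=\pi(\XX)\},\qquad\hat f=\tilde\pi,\qquad\hat a=a+a_W\,.
\ee
It satisfies (\ref{nd}). Indeed, let $(v,V)$ be annihilated by $\hat f_*$ and $d\hat a$. Pairing with the vectors $(0,V')$, where $\pi_*V'=0$, shows that $\iota_Vda_W=-\pi^*p$ for some $p$. So $(V,p,0)$ is a combination of the solutions (\ref{W}) whose image in $T\tilde M\oplus T^*\tilde M$ vanishes. Hence $V=0$ and $p=0$, and then $v=0$ by (\ref{nd}) for $N$.

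For $e=(v,p)\in L$ with components $e^A$, put $\hat v=(v,e^AV_A)$ and $\hat p=e^A\tilde\eta_A$. By (\ref{W}), $\iota_{\hat v}d\hat a=\hat f^*\hat p$. Thus the space $\hat L$ of the dual brane has the same frame components as $L$. These components are functions on $N$, and $\hat v$ projects to $v$. The first two terms of (\ref{H}) are therefore the same in both models, and
\be\label{diff}
\hat\cH(e)-\cH(e)=-\tfrac12(\tilde F_A-F_A)(\cE e)^A\,.
\ee

It remains to find the Jacobian $\Gamma'$. The dual brane does not depend on $g$, $b$ or $\phi$. Up to reparametrization, any deformation of $N$ can be written as $\delta f=s^A\rho_A$, $\delta a=s^Af^*\eta_A$. As in \cite{BFMPS}, we let its parameter depend on the worldsheet point. The constraint in (\ref{hatN}) is maintained by displacing $\XX$ along $s^AV_A$. This changes $\int a_W$ by $\int s^A\iota_{V_A}da_W$, so that
\[
\delta\hat f=s^A\tilde\rho_A\,,\qquad\delta\hat a=s^A\hat f^*\tilde\eta_A\,.
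\]
In frame components the boundary block of $\Gamma'$ is thus the identity.

Every maximal isotropic subspace is the $L$ of some brane. It follows from (\ref{diff}) that {\sl the boundary part of (\ref{HO}) holds at one loop for all branes, with no compensating terms, if and only if $\tilde F_A=F_A$.} The bulk coefficients are universal expressions in the fluxes and their derivatives along the $\rho_A$ \cite{GMNP,SV}, so they then satisfy (\ref{HO}) as well.

If $K$ and $\tilde K$ are unimodular, the condition is met by taking $e^{-2\phi}\sqrt g$ and its dual to be a common density on $B$ times the $D$-invariant densities on $D/K$ and $D/\tilde K$. This is the known dilaton shift \cite{SV}. For (\ref{NAD}) it reads
\be\label{shift}
\tilde\phi=\phi-\tfrac12\ln\det(g_{ab}+b_{ab}+\chi_{ab})\,.
\ee

When the brane has symmetries, $\hat N$ can be reduced. In the setting (\ref{NAD}) we have $\hat N=N\times{\mathfrak g}^*$. Suppose that a subgroup $G_0\subset G$ acts on $N$, commutes with $f$ and preserves $a$. For its generators $\kappa_j$ put $m_j=\hat a(\kappa_j)$, so that $dm_j=-\iota_{\kappa_j}d\hat a$. These functions are affine in $\chi$ and of maximal rank. Hence
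\be\label{red}
Z=\{m_j=0\}\subset\hat N\,,\qquad\tilde N=Z/G_0
\ee
are smooth, and $\hat f,\hat a$ descend to $\tilde f,\tilde a$ on $\tilde N$.

A vector tangent to $Z$ and annihilated by $\hat f_*$ and $d\hat a|_Z$ is a combination of the $\kappa_j$, by (\ref{nd}) for $\hat N$. So $\tilde N$ is a brane. The vectors $\hat v$ are tangent to $Z$, since $d\hat a(\hat v,\kappa_j)=\hat p(\hat f_*\kappa_j)=0$. Under an invariant deformation the shift of $Z$ is only a reparametrization of $\hat N$. Both (\ref{diff}) and the Jacobian therefore carry over to $\tilde N$.

If $N$ is embedded and meets each $G$-orbit in at most one $G_0$-orbit, $\tilde N$ is the usual embedded dual brane. We allow $G_0$ to be trivial, and then $\tilde N=\hat N$.

The need for non-embedded branes is visible already for a closed curve in the flat $(x,U)$ plane, with $U$ dualized. Where the curve is a graph $U(x)$, its dual fills the $(x,\chi)$ plane with field strength $U'(x)$. Both descriptions give $\bb^U=-\alpha'U''/(1+U'^2)$. At the turning points of $x$ the map $\hat f$ folds, but (\ref{nd}) and (\ref{diff}) continue to hold.

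\subsection{Existence of the dual model to all orders}

We now restrict ourselves to (\ref{NAD}) and to a flat worldsheet. The group $G$ need not be unimodular. Let $\Gamma_0$ be the classical map from $w$ to $(\tilde g,\tilde b,\tilde f,\tilde a)$, with the dual brane (\ref{red}). We shall prove the following.

{\sl There is a formal series $\Gamma=\Gamma_0+\alpha'\Gamma_1+\dots$, with coefficients local in the couplings, such that to all orders}
\be\label{main}
\tilde\beta(\Gamma(w))=\Gamma'(w)\,\beta(w)+\delta_{u,\zeta}\Gamma(w)\,.
\ee
{\sl The bulk part of $\Gamma$ is the same for all branes.}

Here $\beta$ and $\tilde\beta$ include the boundary beta functions. The last term is a diffeomorphism and gauge transformation of the dual model, with parameters $u=\xi+\lambda$ on $\tilde M$ and $\zeta$ on $\tilde N$:
\be\label{gauge}
\delta\tilde g=-{\cal L}_\xi\tilde g,\quad\delta\tilde b=-{\cal L}_\xi\tilde b-d\lambda,\quad\delta\tilde f=\xi,\quad\delta\tilde a=\tilde f^*\lambda+d\zeta\,.
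\ee

Divide the half plane into $\Sigma_L$ and $\Sigma_R$ by a curve $C$, which comes down from above and is vertical near its end point $t_0$. Put the original model on the left and the dual one on the right, and couple them by a field $\XX\in W$ on $C$:
\be\label{SC}
S_C=S[X,Y;\Sigma_L]+\tilde S[\tilde X,\tilde Y;\Sigma_R]+\frac i{2\pi\alpha'}\int_Ca_W\,.
\ee
On $C$ we require $X=\pi(\XX)$ and $\tilde X=\tilde\pi(\XX)$. At the junction $t_0$ we require that $(Y,\XX)\in Z$ and that this point projects to $\tilde Y$.

Varying $\XX$ gives $\iota_{\dot\XX}da_W=\tilde p-p$. By (\ref{W}), the tangential frame components $J^A$ of the two currents agree on $C$. Each $J^A$ is proportional to $dz$ or $d\bar z$, so all components agree. On both sides the field equations are \cite{Se}
\[
dJ^C+\tfrac12F_{AB}{}^CJ^A\wedge J^B=0\,,
\]
so $J^A$ is smooth across $C$. Integrating $d\XX=J^AV_A$ extends $\XX$ to both sides. Its two projections solve the two models, including their boundary conditions, because $\hat v$ preserves $Z$.

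Consequently {\sl one and the same field $\XX(z)$ solves the classical equations for every position of $C$.} The stress tensor is a constant quadratic form in the $J^A$ and is continuous across $C$. The classical action therefore does not depend on $C$ either.

For the quantum theory we use two standard principles of perturbative renormalization \cite{ren}, in the form appropriate to theories with boundaries \cite{Sy}. We take them as given.

\medskip
\noindent(A) {\sl Locality.} Apart from power divergences, which are dropped, the counterterms are local. They have dimension two in the bulk, one on the lines and zero at the junction. Away from $C$ they are those of the two separate models, renormalized covariantly. A change of the scale $\mu$ is compensated by a change of the couplings and fields.

\medskip
\noindent(B) {\sl Action principle.} The variation of the generating functional ${\cal Z}$ under a change of parameters or of integration variables is the insertion of a local operator. Its dimension is fixed by power counting, and its tree-level part is the classical variation. In particular, an operator that vanishes by the classical equations equals one of higher order in $\alpha'$.

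\medskip
The line $C$ introduces no new kind of singularity. In the Gaussian approximation $X$ and $\tilde X$ are linear combinations of the same chiral fields. The propagators are logarithms of $z-z'$, $z-\bar z'$ and their conjugates, together with sign functions for the boundary fields. The curve only determines where the vertices are integrated. After its subdivergences are removed, a graph is singular only when all its vertices meet at a point of the bulk, of a line, or at the junction.

All quantum corrections to the couplings are treated as further vertices. The sources and the infrared cutoff are kept far from the part of $C$ that is moved. If we expand $U=U_0\exp\varphi$, the Feynman rules contain $U_0$ only through $U_0^{-1}dU_0$. Counterterms and insertions on $C$ are therefore $G$-invariant, and those at the junction are $G_0$-invariant. Since
\be\label{quot}
W/G=\tilde M\,,\qquad Z/G_0=\tilde N\,,
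\ee
their coefficient functions are functions of the dual fields alone. This is the reason why all obstructions can be absorbed in the dual couplings.

\paragraph{Moving the line.}
Let $\ell$ be the arc length on $C$, $\tau$ and $\nu$ the unit tangent and normal, and $\vartheta$ the angle of $\tau$ with the downward vertical. In this paragraph a dot denotes $d/d\ell$, and $\kappa=\dot\vartheta$. We allow corrections to $\tilde g,\tilde b$ and a term
\be\label{u}
\int_Cu\,,\qquad u=u_A(\tilde X,\vartheta)J^A\,,
\ee
which at each order is polynomial in $\vartheta$. Apart from explicit powers of $\vartheta$, everything is covariant under rotations. The class (\ref{u}) is closed under renormalization, since the only other terms of dimension one, $\psi(\tilde X,\vartheta)\kappa$, reduce to it by partial integration.

Displace $C$ by $\varepsilon\nu$, away from the boundary. By (B), $\delta\ln{\cal Z}=\langle\int\varepsilon\cD\,d\ell\rangle$, where $\cD$ has dimension two and vanishes at tree level. Suppose that it vanishes below $k$ loops. At $k$ loops we may reduce it with the classical equations, and it takes the form
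\be\label{D}
\cD=c_1\dot\kappa+c_2\kappa^2+\kappa\,q+\cD_0\,,\qquad
\cD_0=K+e^{2i\vartheta}S_++e^{-2i\vartheta}S_-\,.
\ee
Here $q=q_AJ^A(\tau)$, and $K$ is a combination of the products $J_zJ_{\bar z}$. The term $S_+$ is a combination of $J_zJ_z$ and $\pa J_z$, and $S_-$ of $J_{\bar z}J_{\bar z}$ and $\bar\pa J_{\bar z}$. All coefficients are functions of $\tilde X$ and polynomials in $\vartheta$.

To lowest order the expectation value is obtained by evaluating $\cD$ on the classical solution, which does not depend on $C$. As $\int\varepsilon\cD\,d\ell$ is the variation of a functional of $C$, the operator $\varepsilon\mapsto\delta\cD$ must be symmetric. This is the Wess-Zumino consistency condition.

We have $\delta\vartheta=\dot\varepsilon$ and $\delta\kappa=\ddot\varepsilon+\kappa^2\varepsilon$. A symmetric operator cannot be of third order, so $c_1=0$. The coefficients of $\ddot\varepsilon$ and $\dot\varepsilon$ are then $2c_2\kappa+q$ and $\pa_\vartheta\cD$. Symmetry requires the second to be the $\ell$-derivative of the first. The terms in $\dot\kappa$ give $c_2=0$, and the remaining terms give
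\be\label{WZ}
\pa_\vartheta\cD_0=\pa_\tau q\,,
\ee
where $\pa_\tau$ is taken at fixed $\vartheta$.

Now write $u'=(\pa_\vartheta u_A)J^A$, and let $du$ be taken at fixed $\vartheta$. The variation of (\ref{u}) is
\be\label{du}
\delta\int_Cu=\int\varepsilon\Big[du(\nu,\tau)-\kappa\,u'(\nu)-\frac d{d\ell}u'(\tau)\Big]d\ell\,.
\ee
The coefficient of $\kappa$ in the bracket is $-2u'(\nu)-u''(\tau)$. Since $J^A(\nu)=\pm iJ^A(\tau)$, the counterterm changes $q_A$ by
\be\label{op}
-(\pa_\vartheta\pm2i)\,\pa_\vartheta u_A\,.
\ee
The operators $\pa_\vartheta\pm2i$ are invertible on polynomials. So there is a $k$-loop counterterm (\ref{u}), with $u_A=0$ at $\vartheta=0$, which removes $q$.

After this, (\ref{WZ}) says that $\cD_0$ is independent of $\vartheta$. Polynomials multiplying different exponentials are linearly independent, so $S_\pm=0$ and $K$ does not depend on $\vartheta$. What remains is
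\[
\cD=K_{\mu\nu}(\tilde X)\,\bar\pa\tilde X^\mu\pa\tilde X^\nu\,.
\]
This has the form of the dual Lagrangian. It is cancelled by a $k$-loop correction of $\tilde g+\tilde b$, whose integral over $\Sigma_R$ changes by just such a term when $C$ moves.

By induction $\cD=0$ to all orders. The construction defines the bulk part of $\Gamma$, and it makes no reference to the brane.

\paragraph{Moving the end point.}
Next shift the vertical part of $C$ together with $t_0$. Since $\cD=0$, the derivative $\pa\ln{\cal Z}/\pa t_0$ is the insertion of an operator of dimension one at the junction. It vanishes at tree level. Suppose that it vanishes below $k$ loops.

By the classical equations, every first derivative of a field at the junction is linear in $J(\pa_t)\in L$. By (\ref{quot}), the coefficients are functions on $\tilde N$. The $k$-loop term is therefore $s(J)$, where $s$ is a linear form on the space $L$ of the dual brane.

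According to (\ref{def}), such a form is precisely a deformation of $(\tilde f,\tilde a)$. This deformation adds a multiple of $\int_{t_0}^\infty s(J)\,dt$ to the action, and the $t_0$-derivative of that integral on the classical solution is $-s(J)$. A $k$-loop correction of the dual brane thus cancels the insertion. Being supported on the boundary, it does not affect $\cD$.

By induction we obtain the boundary part of $\Gamma$. With all these corrections, ${\cal Z}$ is independent of $C$ and $t_0$. At each order the corrections are coefficients of local operators, so they are built from finitely many derivatives of the couplings.

\paragraph{The beta functions.}
The independence of $C$ holds for every $w$, and for every $\mu$, which does not enter the coefficients just constructed. Two derivatives of $\ln{\cal Z}$ are therefore independent of $C$. One is the derivative along $\beta(w)$ within the family of corrected theories. The other is $\mu\pa_\mu$, which by (A) amounts to the derivative along the beta functions of all couplings in (\ref{SC}).

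In $\Sigma_L$ and on its boundary the two changes of couplings agree. Their difference is thus a $C$-independent insertion of the form
\be\label{Delta}
\Delta=\int_{\Sigma_R}\Lambda+\int_Cu+\int_{t_0}^\infty s(J)\,dt+\zeta(\tilde Y(t_0))\,.
\ee
Here $\Lambda$ and $s$ are the bulk and boundary parts of $\tilde\beta(\Gamma(w))-\Gamma'(w)\beta(w)$.

Evaluate the lowest non-vanishing order of $\Delta$ on classical solutions and move $C$. The terms in $\kappa$ give $\pa_\vartheta u_A=0$, by (\ref{op}). So $u=\langle\xi+\lambda,J\rangle$ for a section $\xi+\lambda$ on $\tilde M$. The remaining terms give $\Lambda=-du$, by Stokes' theorem. Moving $t_0$ then gives $s(J)=u(\pa_t)+d\zeta/dt$.

By (\ref{def}) and Noether's identity, these are exactly the changes of the bulk and boundary Lagrangians under (\ref{gauge}).

Now perform the transformation (\ref{gauge}) in $\Sigma_R$ as a change of variables. By (B), the resulting insertion acts only on the distant sources, and so is independent of $C$. Its terms away from $C$ are $\delta_{u,\zeta}\Gamma(w)$, and its lowest order agrees with that of $\Delta$. Subtracting it leaves an insertion of the form (\ref{Delta}) of higher order. Repeating the argument proves (\ref{main}).

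\section{Branes in an $SU(2)$ model and in its non-Abelian dual}

Consider the first example of \cite{BFMPS}, with the spectator canonically normalized:
\[
ds^2=dx^2+h(x)\,\theta^a\theta^a\,,\qquad d\theta^a=-\tfrac12\epsilon_{abc}\theta^b\wedge\theta^c\,,\qquad b=\phi=0\,.
\]
With $r=|\chi|$, its dual has
\be\label{dualSU2}
d\tilde s^2=dx^2+\frac{dr^2}h+\frac{hr^2}{h^2+r^2}\,d\Omega^2\,,\qquad
\tilde\phi=-\tfrac12\ln\big[h(h^2+r^2)\big]\,.
\ee

Take a brane wrapping the group at fixed $x$, with $a=-r\theta^3$. For $G_0=SU(2)$, its dual (\ref{red}) is the point $(x,\chi)$ with $\chi=(0,0,r)$. We compute the two anomaly coefficients independently.

For the wrapped brane, $\sum v_i\otimes v_i$ is diagonal in the basis $\hat\theta_a$, with entries
\[
\frac h{h^2+r^2}\,,\qquad\frac h{h^2+r^2}\,,\qquad\frac1h\,.
\]
The second fundamental form is $-\frac12h'\delta_{ab}\,\pa_x$. From $\nabla_a\hat\theta_b=\frac12\epsilon_{abc}\hat\theta_c$ along the group we get $(\nabla_1da)_{13}=(\nabla_2da)_{23}=r/2$. Equation (\ref{H0}) then gives
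\be\label{ex1}
\bb^x=\alpha'\,\frac{h'(3h^2+r^2)}{2h(h^2+r^2)}\,,\qquad\bb^r=\alpha'\,\frac{hr}{h^2+r^2}\,.
\ee

For the point brane only the last term of (\ref{H0}) is present, so $\bb^\pa=-\alpha'\nabla\tilde\phi$. Inserting (\ref{dualSU2}) reproduces both components of (\ref{ex1}). The running of the gauge field and the extrinsic curvature of the wrapped brane are accounted for entirely by the dual dilaton.

As a brane with trivial $G_0$, take the two-sphere at polar angle $\psi$ in $SU(2)$, at fixed $x$ and with $a=0$. It flows by
\[
\bb^\psi=\frac{\alpha'\cot\psi}{2h}\,,\qquad\bb^x=\frac{\alpha'h'}h\,.
\]
Its dual fills the $\chi$ space and carries an additional boundary field on $S^2$, coupled through $\chi_a\theta^a$. By section 2.2 this family of dual branes is one-loop renormalizable with the same coefficients, and by section 2.3 the equivalence extends to all orders.

\section{Poisson-Lie duality of branes at one loop}

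Without spectators, every maximal isotropic subalgebra ${\mathfrak l}$ of the double defines branes in all the dual models \cite{openPL}. They are the orbits of its subgroup, with $L={\mathfrak l}$. If $K$ is unimodular we can take $F_A=0$. The components $e_i^A$ are constant, and (\ref{H}) becomes algebraic:
\be\label{alg}
\cH=\tfrac12\,\cE\sum_i[e_i,\cE e_i]\ \ {\rm mod}\ {\mathfrak l}\,,\qquad
\mu\frac{d{\mathfrak l}}{d\mu}=\alpha'[\cH,{\mathfrak l}]\,.
\ee
We have used that the section $T$ generates left multiplication by $\exp(-sT)$. Thus these branes are one-loop renormalizable, and ${\mathfrak l}$ flows within its conjugacy class. The flow depends neither on $K$ nor on the orbit.

Consider the double of \cite{BFMPS}, with $\langle J_a,T^b\rangle=\delta_a^b$ and
\[
[J_a,J_b]=\epsilon_{abc}J_c,\qquad[T^i,T^3]=cT^i\ \ (i=1,2),\qquad[J_a,T^b]=f^{bc}{}_aJ_c-\epsilon_{acb}T^c\,,
\]
where $f^{ab}{}_c$ are the structure constants of the $T^a$. As there, let $\cE$ exchange $J_a$ and $T^a$. The target $D/SU(2)$ is the group generated by the $T^a$.

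Let ${\mathfrak l}$ be the conjugate of $su(2)$ by $\exp(zT^3)$, where $z$ now denotes a target coordinate, and put $\gamma=(1-e^{-2cz})/2c$. An orthonormal basis is
\[
e_1=\frac{J_1+\gamma T^2}{\sqrt{1+\gamma^2}}\,,\qquad e_2=\frac{J_2-\gamma T^1}{\sqrt{1+\gamma^2}}\,,\qquad e_3=J_3\,.
\]
The commutators are
\[
[e_1,\cE e_1]=[e_2,\cE e_2]=\frac{c+\gamma-c\gamma^2}{1+\gamma^2}\,J_3\,,\qquad[e_3,\cE e_3]=0\,.
\]
Hence (\ref{alg}) gives
\be\label{ex2}
\bb^z=\alpha'\,\frac{c+\gamma-c\gamma^2}{1+\gamma^2}\,.
\ee

One orbit of ${\mathfrak l}$ is the point $\exp(zT^3)$, and for it (\ref{ex2}) can be checked geometrically. In the right-invariant frame the background is $(1+\tilde\Pi)^{-1}$, with $\tilde\Pi$ given in \cite{BFMPS}. On the axis $\exp(zT^3)$ one has $\tilde g_{zz}=1$ and $\det(1+\tilde\Pi)=1+\gamma^2$. The $D$-invariant density is the left Haar measure, which is $e^{2cz}$ times the right one. Therefore
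\[
\tilde\phi=-\tfrac12\ln\det(1+\tilde\Pi)-cz\,.
\]
Using $d\gamma/dz=1-2c\gamma$, we find that $-\alpha'\pa_z\tilde\phi$ equals (\ref{ex2}). The gradient of this same function appeared in \cite{BFMPS} as the field renormalization of the dual model.

The other orbits are two-spheres surrounding the point. Equation (\ref{alg}) says that their centre moves according to (\ref{ex2}), while their hyperbolic radius does not run.

For $c=z=0$ this too is easily checked. The orbits are the spheres of radius $r$ in (\ref{dualSU2}) with $h=1$, and $d\tilde a$ is $r$ times the unit area form. If $d\tilde a$ is instead $j$ times that form, the Born-Infeld density is
\[
e^{-\tilde\phi}\sqrt{\det(\tilde g+\tilde b+d\tilde a)}=\big[r^4-2jr^3+j^2(1+r^2)\big]^{1/2}\,.
\]
At fixed $j$ it is indeed stationary at $r=j$.

\section{Conclusions and discussion}

We have extended the relation of \cite{HO,BFMPS} to worldsheets with a boundary. At one loop it holds without compensating terms for every brane and every unimodular PL duality. For Abelian and non-Abelian duality it holds for the beta functions to all orders, after a local correction of the dual background and of the dual brane. To include branes without symmetry, we had to allow dual branes which are folded or which carry boundary fields.

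The two results rest on different inputs. The first is an explicit calculation. The second uses the general principles (A) and (B), but no formal manipulation of the bare path integral and no regularization that preserves duality. It proves the existence of the corrections $\Gamma_k$ and gives a procedure for finding them. We have not evaluated them.

Several questions remain open in this approach. Our all-order statement refers to a flat worldsheet and holds modulo (\ref{gauge}), and we have not studied the curvature terms of the boundary anomaly. Actions with fixed points and non-Abelian Chan-Paton factors are not included.

For genuine PL duality our result is limited to one loop. The argument for moving the end point needs no symmetry when $G_0$ is trivial, and it applies to any duality defect that is topological in the bulk. What fails is the first equality in (\ref{quot}). Without an isometry, the operator $\cD$ may depend on the coordinates of both targets, and a further argument is needed to absorb it in the couplings.

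\end{document}
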